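\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\runin}[1]{\vskip.1in\noindent{\bf #1}}
\numberwithin{equation}{section}

\begin{document}

\title[Legendrian tangles and the contact invariant]{Legendrian tangles
and the contact invariant in sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Honda--Kazez--Mati\'c class of a contact
3-manifold with convex boundary is a well-defined element of integral
sutured Floer homology, up to sign. In place of the theorem that two
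(partial) open books have a common stabilization, the proof uses an
induction on the front of a Legendrian tangle in the standard ball.
\end{abstract}

\maketitle

This paper gives a short proof of a theorem of Honda, Kazez and
Mati\'c~\cite{HKM1}, which extends the Ozsv\'ath--Szab\'o contact
class~\cite{OS} to manifolds with boundary. We take for granted the
basics of convex surfaces and contact handles \cite{Gi1,H1,Oz} and the
construction of sutured Floer homology~\cite{Ju}. Sutured manifolds are
balanced and may be disconnected, contact structures are positive and
cooriented, and coefficients are in $\Z$.

\begin{thm}[Honda--Kazez--Mati\'c]\label{thm: main}
Suppose that $\xi$ is a contact structure on a balanced sutured manifold
$(M,\Gamma)$, and that $\bdry M$ is convex and divided by $\Gamma$. There
is a class
$$\EH(M,\Gamma,\xi)\in \SFH(-M,-\Gamma)/\{\pm1\}$$
which depends only on the isotopy class of $\xi$ and is preserved by
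contactomorphisms. It is represented by the cycle that \cite{HKM1}
associates to any partial open book for $\xi$ and any basis of arcs.
\end{thm}

The proof in \cite{HKM1} has three main steps. Two partial open books are
shown to have a common positive stabilization, by extending Giroux's
subdivision argument~\cite{Gi2}. Two bases are connected by arc slides.
Finally, invariance under stabilization is proved by induction on the
complexity of the stabilizing arc. The first step is the relative form of
the hard half of the Giroux correspondence, for which detailed proofs
have appeared only recently \cite{BHH,LSV}. Baldwin and Sivek~\cite{BS3}
showed without the relative correspondence that the vanishing of $\EH$ is
an invariant of $\xi$. Their argument passes through the isomorphism
between Heegaard Floer and monopole Floer homology.

We use none of these steps. A collection $K$ of Legendrian arcs with ends
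on $\Gamma$ has a complement $M_K$, and an inclusion of chain complexes
gives a map $F_K\colon\SFH(-M_K)\to\SFH(-M)$. If $M_K$ is a contact
handlebody, then the source is $\Z$ and the contact class is $\pm F_K(1)$.
The key observation is that \emph{$F_K$ is onto for every $K$ when $M$
itself is a contact handlebody}. This is proved by reading a front one
cusp or crossing at a time. Any two choices of $K$ lie in a third, and a
surjection $\Z\to\Z$ is $\pm1$, so invariance follows.

The description of the contact class as the image of a generator under
contact 2-handle maps is due to Baldwin and Sivek~\cite{BS1,BS2}. The
formula for these maps on Heegaard diagrams, and its naturality modulo
$2$, are due to Juh\'asz and Zemke~\cite{JZ}; we reprove what we need.
Lemma~\ref{lemma: hook} uses their compound stabilization, and
Lemma~\ref{lemma: existence} follows the bridging construction of
\cite{LSV}. Our treatment of fronts is related to the known ways of
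placing a Legendrian link on the pages of an open book \cite{AO,Av,Ha}.
What we add is a direct proof of surjectivity, and the deduction of
invariance from it.

Section~\ref{section: prelim} contains the contact topology, and
Section~\ref{section: defn} defines the maps $F_K$ and the contact class.
Invariance is proved in Section~\ref{section: well-defined}. In
Section~\ref{section: properties} we recover the description by partial
open books and characterize the subgroup generated by the class.

\section{Preliminaries on Legendrian tangles}\label{section: prelim}

All contact manifolds are compact, with convex boundary and no closed
components. As is customary, we identify two of them if they differ by an
invariant collar. By Giroux flexibility, the characteristic foliation of
the boundary then matters only through its dividing set. A \emph{contact
handlebody} is a possibly disconnected manifold built from contact 0- and
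1-handles. We use two standard facts.

\begin{itemize}
\item[(C1)] A contact handlebody is tight, and as a sutured manifold it
is a product $(S\times[-1,1],\bdry S\times\{0\})$. A product sutured
manifold carries only one tight contact structure up to isotopy
\cite{El,To}.
\item[(C2)] Let $F$ be a closed surface. Any contact structure on
$F\times[0,1]$ with convex boundary is obtained from a collar of
$F\times\{0\}$ by finitely many bypass attachments
\cite[Section~3.2.3]{H2}. Each of these consists of a contact 1-handle
followed by a contact 2-handle \cite{Oz}. (See also
\cite[Section~2.5]{LSV}.)
\end{itemize}

A \emph{band} in a sutured manifold $(M,\Gamma)$ is an embedded rectangle
which meets $\bdry M$ in exactly two opposite sides, its \emph{ends}. We
require the ends to lie on $\Gamma$, and the rectangle to have an
orientation that induces the orientation of $\Gamma$ on both. A \emph{band
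system} $K$ is a finite set of disjoint bands. Its complement $M_K$ is
obtained by thickening each band to a tube and removing the tubes. The
suture of $M_K$ is obtained from $\Gamma$ by replacing the ends of each
band with its two long sides. This is again a balanced sutured manifold.

A \emph{Legendrian tangle} in $(M,\Gamma,\xi)$ is a finite set of disjoint
properly embedded Legendrian arcs with ends on $\Gamma$. Near $\Gamma$, an
invariant collar has coordinates in which $\xi=\ker(dz-y\,dx)$,
$\bdry M=\{x=0\}$ and $\Gamma=\{x=y=0\}$. So a tangle extends across a
collar, and by using a long collar and fronts of small slope we may slide
its ends along $\Gamma$.

The standard neighborhood of an arc of a tangle is a contact 2-handle
with the arc as cocore. A model is
$$\{|x|\le 1,\ y^2+z^2\le\varepsilon^2\},\qquad \xi=\ker(dz-y\,dx),$$
with the contact vector field $x\bdry_x-2y\bdry_y-z\bdry_z$. This field
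points out of $M$ along $x=\pm1$ and into the tube along its side. It lies
in $\xi$ exactly on the surface $z=-xy$. That surface is therefore a band
whose long sides are the dividing curves of the tube. In this way we
regard a Legendrian tangle $K$ as a band system, and $M_K$ becomes a
contact manifold whose dividing set is its suture. Along the arc, the
surface $z=-xy$ turns through $\xi$ once, in the left-handed sense. Hence:
\begin{itemize}
\item[(T)] The band of a Legendrian arc is obtained by adding one
left-handed half twist to the framing by a vector field which is
transverse to $\xi$, and tangent to $\Gamma$ at the ends.
\end{itemize}

If $L$ is a Legendrian tangle in $M_K$, we always slide its ends off the
tubes. Then $K\cup L$ is a Legendrian tangle in $M$, and
$M_{K\cup L}=(M_K)_L$. We call a Legendrian tangle $K$ \emph{full} if
$M_K$ is a contact handlebody.

\begin{lemma}\label{lemma: existence}
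Every $(M,\Gamma,\xi)$ contains a full tangle.
\end{lemma}

\begin{proof}
Take a smooth handle decomposition of $M$ without 3-handles, and isotope
the cocores of the 2-handles to a Legendrian tangle $J$. Then $M_J$ is a
union of smooth handlebodies. A standard neighborhood $H$ of a Legendrian
spine of $M_J$ is a contact handlebody, and its complement in $M_J$ is
diffeomorphic to $\bdry H\times[0,1]$. By (C2), $M_J$ is obtained from $H$
by a sequence of contact 1- and 2-handle attachments. Hence so is $M$.

The empty tangle is full in $H$. Suppose that $K$ is full at some stage.
A 1-handle can be attached away from the ends of $K$, and then $K$ remains
full. If a 2-handle with cocore $k$ is attached, then $k\cup K$ is full.
\end{proof}

\section{Definition of the contact class}\label{section: defn}

\noindent{\bf Conventions.} A diagram $\HH=(\Sigma,\alpha,\beta)$ of
$(M,\Gamma)$ has $\Sigma\subset M$ and $\bdry\Sigma=\Gamma$. The positive
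normal of $\Sigma$ points to the side which contains $R_+$, and the
$\beta$-curves bound disks on that side. We abbreviate
$$V(M)=\SFH(-M,-\Gamma)=H_*\bigl(\CF(-\Sigma,\alpha,\beta)\bigr).$$
Domains have multiplicity zero along $\Gamma$. The $\alpha$-part of the
boundary of a domain from $\mathbf u$ to $\mathbf v$ runs from $\mathbf u$
to $\mathbf v$. A diagram is admissible if it has no nonzero nonnegative
periodic domain. A product has a diagram without curves, so its group is
$\Z$.

For Theorem~\ref{thm: main} to have a meaning one needs the naturality of
$\SFH$. Any two admissible diagrams of $(M,\Gamma)$ are connected, through
admissible diagrams, by ambient isotopies, (de)stabilizations, and
isotopies and handleslides of curves. The induced isomorphism does not
depend on the moves, and isotopies of $(M,\Gamma)$ act trivially. Modulo
$2$ this is proved in \cite{Ju,JTZ}. Over $\Z$ it holds up to an overall
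sign, when moduli spaces are oriented by translation-invariant Pin
structures on the tori \cite[Theorem~1.2]{AM}. From now on, all maps are
considered up to an overall sign.

\vskip.1in
Let $K=\{k_1,\dots,k_n\}$ be a band system. A diagram $\HH$ of $M$ is
\emph{adapted} to $K$ if $\Sigma$ contains the bands and there are
distinct curves $\alpha_1,\dots,\alpha_n$, $\beta_1,\dots,\beta_n$ of
$\HH$ with the following properties.
\begin{enumerate}
\item The band $k_i$ meets the curves of $\HH$ in just one arc of
$\alpha_i$ and one arc of $\beta_i$, each joining its two long sides.
\item These arcs cross at a single point $x_i$. If they are oriented
towards the same long side, then $\alpha_i\cdot\beta_i=+1$ at $x_i$, for
the orientation of $\Sigma$.
\end{enumerate}
Deleting the bands and these $2n$ curves leaves a diagram $\HH_K$ on a
surface $\Sigma_K$.

\begin{lemma}\label{lemma: adapted}
The diagram $\HH_K$ represents $M_K$, and every diagram of $M_K$ arises in
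this way. Up to isotopy, $\HH$ is determined by $\HH_K$ apart from
handleslides of the $\alpha_i$ and $\beta_i$ over curves of $\HH_K$. Each
move of $\HH_K$ is induced by a move of a suitable $\HH$. All these
handleslides and moves can be made away from the bands.
\end{lemma}

\begin{proof}
We discuss the $\alpha$-side; the $\beta$-side is the same. It is built
from $\Sigma_K\times I$ by adding the thickened bands, which are
1-handles, and then 2-handles along the $\alpha$-curves. The 2-handle of
$\alpha_i$ cancels the $i$th band, so $\HH_K$ represents $M_K$. Identify
$R_-(M_K)$ with the surface obtained by compressing $\Sigma_K$ along the
$\alpha$-curves of $\HH_K$. The disk bounded by $\alpha_i$ shows that the
arc $\alpha_i\cap\Sigma_K$ then becomes the negative half of the meridian
of the $i$th tube.

Conversely, given a diagram of $M_K$, represent these half meridians by
disjoint arcs in $\Sigma_K$ which miss the $\alpha$-curves, and close them
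up across the bands. Two choices of arcs are isotopic in the compressed
surface, so they differ by isotopies and handleslides as stated. The arcs
can be chosen to avoid the site of a given handleslide or
(de)stabilization of $\HH_K$, and they can be carried along by an isotopy.
\end{proof}

\begin{prop}\label{prop: maps}
An adapted diagram $\HH$ is admissible if and only if $\HH_K$ is. In that
case $\mathbf y\mapsto(\mathbf y,x_1,\dots,x_n)$ is a chain map, and the
induced map
$$F_K\colon V(M_K)\to V(M)$$
does not depend on $\HH$.
\end{prop}

\begin{proof}
Two of the quadrants at $x_i$ reach the ends of the band, so they have
multiplicity zero in every domain. By (2), the multiplicities $m,m'$ of
the other two in a domain from $\mathbf u$ to $\mathbf v$ satisfy
$$m+m'=[x_i\in\mathbf v]-[x_i\in\mathbf u],$$
where a bracket is $1$ if the statement in it holds and $0$ otherwise.
Consider a nonnegative domain which is periodic, or which starts at a
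generator containing every $x_i$. By this equation it vanishes on the
bands. It therefore has no boundary on any $\alpha_i$ or $\beta_i$, and is
a domain of $\HH_K$. This proves the claim about admissibility.

A holomorphic disk with such a domain lies in the product of a symmetric
power of $\Sigma_K$ with the $n$ bands, and its band coordinates are
constant. There the tori and their Pin structures are products, and we may
take the almost complex structure to be one too. So these disks, with
their signs, are the disks of $\HH_K$, and we have a chain map.

It remains to see that this map commutes with the isomorphisms induced by
the moves in Lemma~\ref{lemma: adapted}. This is immediate for ambient
isotopies and stabilizations. The argument just given also applies to the
continuation maps for changes of almost complex structure and for
isotopies of curves away from the bands.

\begin{figure}[ht]
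\centering
\begin{tikzpicture}[scale=1.15]
\draw[very thick] (-3,1.5)--(3,1.5) (-3,-1.6)--(3,-1.6);
\draw[dotted] (-3,1.5)--(-3,-1.6) (3,1.5)--(3,-1.6);
\node[above] at (0,1.5) {$\Gamma$};
\node[below] at (0,-1.6) {$\Gamma$};
\draw (-3,-1.2)--(3,1.2) node[right] {$\alpha_i$};
\draw (-3,1.2)--(3,-1.2) node[right] {$\beta_i$};
\draw (-3,-0.6)--(3,-0.6) node[right] {$\beta_i'$};
\fill (0,0) circle (1.5pt) node[above] {$x_i$};
\fill (-1.5,-0.6) circle (1.5pt) node[below] {$x_i'$};
\fill (1.5,-0.6) circle (1.5pt) node[below] {$\theta_i$};
\node at (0,-0.35) {$t$};
\node at (-2.1,0.1) {$a$};  \node at (2.1,0.1) {$b$};
\node at (2.75,-0.83) {$c$}; \node at (-2.75,-0.83) {$d$};
\node at (0,1) {$0$};        \node at (0,-1.15) {$0$};
\end{tikzpicture}
\caption{Multiplicities in a band, drawn with the orientation of
$-\Sigma$.}\label{fig: triangle}
\end{figure}

A handleslide among the $\beta$-curves induces the count of triangles in
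the usual triple $(\alpha,\beta,\beta')$, with one input at the top
generator $\Theta$ for $(\beta,\beta')$. Draw $\beta_i'$ across the $i$th
band as in Figure~\ref{fig: triangle}. The narrow regions between
$\beta_i$ and $\beta_i'$ start at $\theta_i$, so $\theta_i$ is a coordinate
of $\Theta$. A nonnegative domain with inputs at $x_i$ and $\theta_i$ and
with output $\mathbf v$ satisfies
$$t-a-b=1,\qquad t+c-b=1,\qquad t+d-a=[x_i'\in\mathbf v].$$
The first two equations give $a=c=0$ and $t=1+b$. The third then gives
$b=d=0$ and $x_i'\in\mathbf v$. With zeros on the right, the same equations
show that the triple is admissible if the triple on $\Sigma_K$ is. So every
domain that is counted is the disjoint union of a domain on $\Sigma_K$ and
the $n$ small triangles. Each small triangle has a unique holomorphic
representative, which is regular and is the same in every term. The count
thus agrees with the count on $\Sigma_K$ up to an overall sign.
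Handleslides among the $\alpha$-curves are symmetric.
\end{proof}

Let $K$ and $L$ be disjoint band systems. If $\HH$ is adapted to $K\cup L$,
then it is adapted to $K$, and $\HH_K$ is adapted to $L$. Therefore
\begin{equation}\label{eq: composition}
F_{K\cup L}=F_K\circ F_L\colon\quad V(M_{K\cup L})\to V(M_K)\to V(M),
\end{equation}
where $F_L$ is formed in $M_K$. Moreover, an isotopy of $K$ extends to an
isotopy of $(M,\Gamma)$, so it changes $F_K$ only by an isomorphism of the
source.

Now let $K$ be a full tangle in $(M,\Gamma,\xi)$. Then $V(M_K)\cong\Z$ by
(C1), and we define
$$\EH(K)=\pm F_K(1)\in V(M)/\{\pm1\}.$$

\section{Well-definition of the contact class}
\label{section: well-defined}

\begin{thm}\label{thm: invariance}
The class $\EH(K)$ is the same for all full tangles $K$ in
$(M,\Gamma,\xi)$.
\end{thm}

We deduce this from the following proposition, whose proof occupies the
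rest of the section.

\begin{prop}\label{prop: onto}
For every Legendrian tangle $K$ in a contact handlebody $H$, the map
$F_K\colon V(H_K)\to V(H)\cong\Z$ is onto.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: invariance}]
Let $K$ and $K'$ be full. After a small Legendrian isotopy they are
disjoint. By Lemma~\ref{lemma: existence}, $M_{K\cup K'}$ contains a full
tangle $L$, and then $K\cup K'\cup L$ is full in $M$. Apply
Proposition~\ref{prop: onto} to the tangle $K'\cup L$ in the contact
handlebody $M_K$. The map $F_{K'\cup L}$ is a surjection $\Z\to\Z$, so it
takes a generator to a generator. By \eqref{eq: composition},
$\EH(K)=\EH(K\cup K'\cup L)$. By symmetry, this is also $\EH(K')$.
\end{proof}

We write $\EH(M,\Gamma,\xi)$ for the common value. It is preserved by
contactomorphisms, since they carry full tangles and adapted diagrams to
full tangles and adapted diagrams. Isotopies of $(M,\Gamma)$ act trivially
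on $V(M)$, so by Gray stability it depends only on the isotopy class of
$\xi$.

\subsection{Hooks and joins}

No contact structure is involved in this subsection. Let $d$ be a properly
embedded arc in $R_+$. Push a rectangular neighborhood of $d$ in $R_+$ into
$M$, keeping its ends on $\Gamma$, and give it one left-handed full twist.
We call the resulting band the \emph{hook} along $d$.

\begin{lemma}\label{lemma: hook}
If $k$ is a hook in $M$, then $F_k$ is an isomorphism. If $M$ is a
product, then so is $M_k$.
\end{lemma}

\begin{proof}
Take an admissible diagram of $M$ and draw $d$ on $\Sigma$, away from the
$\beta$-curves. Add to $\Sigma$ a thin tube which runs parallel to $d$ on
the $\beta$-side. Put its feet near the ends of $d$, in regions that touch
$\Gamma$. Let $\alpha_1$ be a meridian of the tube, and let $\beta_1$ run
along the underside of the tube and return along $d$. Adding these curves
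gives a new diagram $\HH$ of $M$. In it $\alpha_1$ meets the $\beta$-curves
at a single point $x_1\in\beta_1$.

The untwisted band is a neighborhood in the new surface of an arc which
runs from $\Gamma$ along the top of the tube to $\Gamma$. To get $k$, make
this arc wind once around the tube in a left-handed helix through $x_1$.
Look at $x_1$ from outside the tube, which is the positive side of the
surface, and hold the tube vertical. Then $\alpha_1$ is horizontal,
$\beta_1$ is vertical, and $k$ rises to the left. If $\alpha_1$ points right
and $\beta_1$ points up, then they cross $k$ in the same direction and
$\alpha_1\cdot\beta_1=+1$. So $\HH$ is adapted to $k$.

The diagram $\HH_k$ differs from the original one only in regions that
touch the suture, so it is admissible. Every generator of $\HH$ contains
$x_1$, so the chain map defining $F_k$ is bijective. If $M$ is a product,
start from a diagram without curves; then $\HH_k$ has none either.
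\end{proof}

Suppose that two different bands $k_1,k_2$ of $K$ have ends which are
adjacent on $\Gamma$. Near $\bdry M$ we may assume that the bands lie in a
collar surface $\Gamma\times[0,\varepsilon]$. To \emph{join} the two ends,
pull them off $\Gamma$ and connect them by a U-turn in this surface. This
merges $k_1$ and $k_2$ into one band.

\begin{lemma}\label{lemma: join}
If $K'$ is obtained from $K$ by a join, then $\im F_K\subset\im F_{K'}$.
\end{lemma}

\begin{proof}
Let $J=K-\{k_2\}$. In $M_J$, slide the given end of $k_2$ along the suture
towards $k_1$, then along the adjacent long side of $k_1$, and stop when it
is back on $\Gamma$. The resulting band $k'$ is isotopic to $k_2$ in $M_J$.
It follows $k_2$, makes a U-turn, and runs beside $k_1$. So deleting $k_1$
from $J\cup k'$ gives $K'$, up to isotopy in $M$. By
\eqref{eq: composition},
\[\im F_K=F_J(\im F_{k_2})=F_J(\im F_{k'})=\im F_{J\cup k'}
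\subset\im F_{K'}.\qedhere\]
\end{proof}

\subsection{Tangles in the ball}

Our model for the standard ball is $B=\{r^4+w^2\le1\}$ in
$(\R^3,\ker(dw+r^2d\theta))$. Off the axis $r=0$, write
$w+ir^2=e^{-x+i\phi}$ with $0<\phi<\pi$, and put $y=\cot\phi$ and
$z=\theta-\phi\in\R/2\pi\Z$. Then
$$dw+r^2d\theta=r^2(dz-y\,dx),$$
and the complement of the axis in $B$ is $\{x\ge0\}$. The outward contact
vector field $-\bdry_x$ gives $\Gamma=\{x=y=0\}$ and $R_+=\{x=0,\ y>0\}$.

After a small Legendrian isotopy, a tangle in $B$ misses the axis and has a
generic front in the half cylinder with coordinates $(x,z)$. In particular
its cusps and crossings have distinct $x$-coordinates. At a crossing, the
strand of larger slope has the larger $y$-coordinate. Right and left cusps
are the local maxima and minima of $x$.

The bands can be read from the front. As in the usual formula for $tb$, the
framing $\bdry_z$ differs from the blackboard framing by a left-handed half
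twist at each cusp. An arc with $\rho$ right cusps has $\rho-1$ left cusps,
since both of its ends lie on $x=0$. By (T) there are $2\rho$ half twists in
all. Thus \emph{the bands of a tangle are obtained by rounding the cusps of
its front, taking blackboard bands, and adding a left-handed full twist at
each right cusp.}

\begin{lemma}\label{lemma: ball}
For every Legendrian tangle $K$ in $B$, the map $F_K$ is onto.
\end{lemma}

\begin{proof}
We use induction on the number of cusps and crossings. If there are none,
then $K$ is empty and $F_K$ is the identity. Otherwise, cut off a strip
$0\le x\le x_0$ which contains only the leftmost one. Translate the rest of
the front back to $x=0$ and make its ends horizontal. This gives a tangle
$K'$, and $F_{K'}$ is onto by induction. By \eqref{eq: composition} and
Lemmas~\ref{lemma: hook} and~\ref{lemma: join}, surjectivity persists when
we add a hook in the complement of a band system, and when we perform a
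join. So it suffices to obtain the bands of $K$ from those of $K'$ by these
two operations.

\runin{Case 1: the strip contains a right cusp.} Then $K$ is the union of
$K'$ and a small U-shaped band with a left-handed full twist. Rotating the
U about $\Gamma$ towards $R_+$ shows that this band is a hook in $B_{K'}$.

\runin{Case 2: the strip contains a left cusp.} Then $K$ is obtained by
joining two adjacent ends of $K'$. They belong to different bands, because
$K$ has no closed component.

\runin{Case 3: the strip contains a crossing.} Let $u$ and $v$ be the two
strands of $K'$ involved, with $u$ ending just above $v$. To obtain $K$, the
end of $u$ must be carried down past $v$ on the side $y>0$. Let
$d\subset R_+(B_{K'})$ start on $\Gamma$ just above $u$, pass around the two
ends, and return to $\Gamma$ just below $v$. Add the hook along $d$, and
join its upper end to the end of $u$; see Figure~\ref{fig: crossing}.

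Now $u$ passes $v$ as required, but it has acquired the left-handed twist of
the hook and also a curl. At the crossing of the curl, the strand with
larger $y$ has direction $-\bdry_z$ and the other has direction $-\bdry_x$.
Since $(-\bdry_z)\times(-\bdry_x)=\bdry_y$, the crossing is positive. So the
curl amounts to a right-handed full twist. The two twists cancel, and the
result is $K$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\draw[thick] (0,1.2) arc (90:-90:0.9);
\draw[white,line width=6pt] (0.3,0.6)--(2.2,0.6) (0.3,0)--(2.2,0);
\draw[thick] (0,0.6)--(2.2,0.6) node[right] {$u$};
\draw[thick] (0,0)--(2.2,0) node[right] {$v$};
\draw (0,-1)--(0,1.6) node[above] {$\Gamma$};
\fill (0.45,-0.48) circle (2.5pt);
\end{scope}
\node at (3.3,0.3) {$\longrightarrow$};
\begin{scope}[xshift=4cm]
\draw[thick] (0.6,1.2) arc (90:-90:0.9)--(0,-0.6);
\draw[white,line width=6pt] (0.9,0.6)--(2.2,0.6) (0.9,0)--(2.2,0);
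\draw[thick] (2.2,0.6)--(0.6,0.6) arc (270:90:0.3);
\draw[thick] (0,0)--(2.2,0);
\draw (0,-1)--(0,1.6) node[above] {$\Gamma$};
\fill (1.05,-0.48) circle (2.5pt);
\end{scope}
\node at (6.9,0.3) {$\simeq$};
\begin{scope}[xshift=7.6cm]
\draw[thick] (2.2,0.6) to[out=180,in=0] (0,-0.6);
\draw[white,line width=6pt] (0.3,0)--(2.2,0);
\draw[thick] (0,0)--(2.2,0);
\draw (0,-1)--(0,1.6) node[above] {$\Gamma$};
\end{scope}
\end{tikzpicture}
\caption{A hook and a join produce a crossing. The $x$-axis points right,
the $z$-axis up, and the $y$-axis into the page. Curves stand for blackboard
bands, and a dot for a left-handed full twist.}\label{fig: crossing}
\end{figure}

\subsection{Tangles in a contact handlebody}

\begin{proof}[Proof of Proposition~\ref{prop: onto}]
Under disjoint union the complexes and chain maps are tensor products, so we
may assume that $H=S\times[-1,1]$ is connected. Let $S$ have genus $g$ and
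$b$ boundary components.

Consider a front made of $2g+b-1$ arcs, each with a single cusp. Arrange $2g$
of them in pairs, so that the two arcs of a pair have alternating ends and
cross once. Place the pairs and the remaining $b-1$ arcs side by side along
$\Gamma$. Let $J\subset B$ be the resulting tangle. Remove its arcs one at a
time, starting in each pair with the arc that has smaller $y$ at the crossing.
Each is a hook in the complement of the earlier ones, so $B_J$ is a product
by Lemma~\ref{lemma: hook}. It is connected, has Euler characteristic
$2-2g-b$, and has $b$ sutures, since a single arc adds a suture and a pair
adds none. It is also tight, being a subset of $B$. By (C1) we may identify
$H$ with $B_J$.

By \eqref{eq: composition} and Lemma~\ref{lemma: ball}, the composition
$$V(H_K)\xrightarrow{\ F_K\ }V(H)\xrightarrow{\ F_J\ }V(B)$$
is onto. The last two groups are both infinite cyclic. Hence $F_J$ is an
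isomorphism and $F_K$ is onto.
\end{proof}

\section{Properties of the contact class}\label{section: properties}

\noindent{\bf Comparison with partial open books.} We recall the definitions
of \cite[Section~2]{HKM1}. A partial open book for $(M,\Gamma,\xi)$ has a page
$S$, a subsurface $P\subset S$ and a monodromy $h\colon P\to S$. It splits $M$
into a contact handlebody $H=S\times[-1,1]/{\sim}$, with dividing set
$\bdry S$, and a standard neighborhood $N=P\times[1,3]/{\sim}$ of a Legendrian
graph. Here $\sim$ collapses the intervals over $\bdry S$, and $(p,3)$ is glued
to $(h(p),-1)$. The dividing set of $\bdry M$ crosses the disks
$N\cap\bdry M$ at level $2$, and $\Gamma$ is drawn by pushing it to level $1$.

A \emph{basis} is a set of disjoint arcs $a_1,\dots,a_n\subset P$ with ends on
$\bdry S$ which cut $P$ into disks, each with exactly one side on $\Gamma$. Let
$b_i$ be a pushoff of $a_i$ which meets it once, with $a_i\cdot b_i=+1$ in $S$.
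In our conventions, the associated diagram of $M$ is
\begin{gather*}
\Sigma=(-P\times\{1\})\cup(S\times\{-1\}),\\
\alpha_i=(b_i\times\{1\})\cup(h(b_i)\times\{-1\}),\qquad
\beta_i=\bdry(a_i\times[-1,1]).
\end{gather*}
(In \cite{HKM1} the surface has the opposite orientation and the letters
$\alpha,\beta$ are exchanged.) The Honda--Kazez--Mati\'c cycle is
$\mathbf x=(x_1,\dots,x_n)$, where $x_i=(a_i\cap b_i)\times\{1\}$. The next
proposition completes the proof of Theorem~\ref{thm: main}.

\begin{prop}
For every partial open book and every basis, $\mathbf x$ represents
$\EH(M,\Gamma,\xi)$.
\end{prop}

\begin{proof}
Since each disk of $P-\bigcup a_i$ has a side on $\Gamma$, there are disjoint
arcs $k_i\subset P\times\{1\}$ with ends on $\Gamma$ such that $k_i$ crosses
$a_i$ and $b_i$ at $x_i$ and meets the curves nowhere else. Their neighborhoods
in $\Sigma$ form a band system $K$. The diagram is adapted to $K$, and $\HH_K$
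has no curves. Thus $[\mathbf x]=\pm F_K(1)$, and it remains to show that $K$
is isotopic to a full tangle.

The boundary of the disk $a_i\times[1,3]$ meets the dividing set of $H$ twice,
and $N$ is tight. So after Legendrian realization a neighborhood
$N(a_i)\times[1,3]$ of this disk is a contact 2-handle attached to $H$. The rest
of $N$ consists of tight balls, each attached along a disk with one dividing
arc. By (C1) they form part of an invariant collar. Hence the cocores of the
2-handles form a full tangle.

The band of the $i$th cocore is a disk in its handle which spans the dividing
curves. Such a disk is unique up to isotopy, so we may take it to be
$N(a_i)\times\{2\}$. Extend these bands across the collar inside $P\times\{2\}$,
and push them to level $1$ together with the suture. The result is $K$.
\end{proof}

If $M$ is the complement of a Darboux ball in a closed contact manifold, then
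$\mathbf x$ is the cycle which is shown in \cite{HKM2} to represent the
Ozsv\'ath--Szab\'o class. So $\EH$ extends that class.

\runin{A description without choices.} The following statement determines
$\EH(M,\Gamma,\xi)$ whenever it has infinite order, and always modulo $2$.

\begin{prop}
For every Legendrian tangle $K$ in $M$, the map $F_K$ takes the contact class of
$M_K$ to that of $M$. The class $\EH(M,\Gamma,\xi)$ generates the subgroup
$\bigcap_K\im F_K$, where $K$ ranges over all Legendrian tangles.
\end{prop}

\begin{proof}
If $L$ is full in $M_K$, then $K\cup L$ is full in $M$, so the first claim
follows from \eqref{eq: composition}. Hence the class lies in every $\im F_K$.
It generates $\im F_K$ when $K$ is full.
\end{proof}

\end{document}
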